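# On the homogeneity property of distinguished conjugacy classes

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Throughout, $\mathbf k$ is an algebraically closed field, $p\ge0$ is its characteristic, and $G$ is a reductive group over $\mathbf k$ with semisimple identity component $G^0$. The group $G$ acts on the variety $\mathcal B$ of Borel subgroups of $G^0$; we write $gB$ for $gBg^{-1}$. The $G^0$-orbits $\mathcal O_w$ on $\mathcal B\times\mathcal B$ are indexed by the Weyl group $W$. It has simple reflections $I$, length function $l$ and standard parabolic subgroups $W_J$ $(J\subset I)$.

Fix a connected component $D$ of $G$. Its elements carry $\mathcal O_w$ to $\mathcal O_{\epsilon(w)}$, where $\epsilon$ is an automorphism of $(W,I)$. An *$\epsilon$-conjugacy class* $C$ is an orbit for the action $w\mapsto x^{-1}w\epsilon(x)$ of $W$. It is *elliptic* if it meets no $W_J$ with $J\ne I$, $\epsilon(J)=J$. Its elements of minimal length form the set $C_{min}$.

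**0.2.** For $g\in D$ let $Z(g)$ be the centralizer of $g$ in $G^0$. We call $g$, or its $G^0$-conjugacy class $\mathbf c$, *distinguished* if $Z(g)^0$ is unipotent. For $w\in W$ put
$$Y_w(g)=\{B\in\mathcal B;\ (B,gB)\in\mathcal O_w\},\qquad \mathfrak B^{\mathbf c}_w=\{(h,B);\ h\in\mathbf c,\ B\in Y_w(h)\}.$$
Then $\mathfrak B_w^{\mathbf c}$ is a single $G^0$-orbit if and only if $Y_w(g)$ is a single $Z(g)$-orbit. (Orbits are nonempty.) As in [L5], for elliptic $C$ the notation $C\clubsuit\mathbf c$ means that this holds for some $w\in C_{min}$. It then holds for all of them, by [L4, 1.15]. We give a short proof of the following theorem of Lusztig [L5].

**Theorem 0.3.** *Let $G^0$ be almost simple and $|G/G^0|\le2$. When $G^0$ is of exceptional type, suppose also that $G=G^0$ and that $p$ is zero or good. If $\mathbf c\subset D$ is a distinguished $G^0$-conjugacy class, then $C\clubsuit\mathbf c$ for some elliptic $\epsilon$-conjugacy class $C$.*

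**0.4.** The proof in [L5] takes the unipotent case from [L3]. For classical groups it then determines certain Gram matrices explicitly, through a long series of binomial identities. For exceptional groups, both [L3] and [L5] rely on computer calculations with Green functions and Hecke algebra characters. None of these results is used here, and the unipotent case is proved along with the others.

In §1 we show that the minimal length condition can be ignored. In §2 we treat the classical groups, in all characteristics, by one induction which removes a single cycle of $w$ at each step. The cases which are difficult in [L5] are those where this step changes the sign of an eigenvalue, and they need no computation. In §3 we treat the exceptional groups. There the theorem says that a certain sum over the characters of the Hecke algebra has leading coefficient $1$. A degree estimate shows that the unit character dominates the sum, except in one case, which is settled by counting orbits on roots.

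The proof is not case-free. It uses the classification of isometries and bilinear forms. It also uses the standard tables of distinguished parabolic subgroups, minimal length elements and generic degrees. What remains to be checked can be done by hand and is displayed in 3.8.

**0.5.** Several ingredients come from earlier work. The argument in 1.1 is based on the reduction method of [DL, 1.6]. The description of flags by means of the products $(v,g^iv)$ is from [L1, §3]. The case $e=0$ of 2.5, and the use of the involution $\iota$ in 2.8, follow [L5]. The argument in 3.3 follows [L1, 5.2] and [HL].

Counting points of $\mathfrak B_w^{\mathbf c}$ through the Hecke algebra goes back to [L1]. The work closest to §3 is [L2, §2], where such counts are made by computer for semisimple classes; see also [KW] for periodic braids. The trace in 3.5 and its relation to partial Springer resolutions are studied in [TW]. The use of the full twist in 3.6 is from [BM], [GM], and the estimate there is in the spirit of the character bounds of [BLST].

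## 1. Preliminaries

**1.1.** Let $g\in D$ be distinguished. We show:

(a) *If $Y_w(g)$ is a single $Z(g)$-orbit, then the same holds for some element of minimal length in the $\epsilon$-conjugacy class of $w$.*

By [HN, Theorem 3.1], $w$ can be brought to minimal length by steps $w\mapsto w'=sw\epsilon(s)$ with $s\in I$, $l(w')\le l(w)$. It suffices to consider one step, with $w'\ne w$. When $l(sw)<l(w)$ and $B\in Y_w(g)$, let $B'$ be the unique Borel subgroup with $(B,B')\in\mathcal O_s$, $(B',gB)\in\mathcal O_{sw}$. Note that $(gB,gB')\in\mathcal O_{\epsilon(s)}$.

If $l(w')=l(w)$, we may assume $l(sw)<l(w)$ after interchanging $w,w'$. Then $B\mapsto B'$ is a $Z(g)$-equivariant bijection $Y_w(g)\to Y_{w'}(g)$.

If $l(w')=l(w)-2$, then $B\mapsto B'$ maps $Y_w(g)$ to $Y_{w'}(g)\cup Y_{w'\epsilon(s)}(g)$. Let $B'$ be any point of this union, and let $\Lambda\subset\mathcal B$ be the projective line of type $s$ through $B'$. There is a unique $B''\in\Lambda$ with $(B',gB'')\in\mathcal O_{w'}$, and the fibre over $B'$ is $\Lambda-\{B',B''\}$. By assumption, $Z(g)\cap B'$ acts transitively on this fibre. If $B''\ne B'$ this is impossible, since a connected unipotent group fixing two points of $\Lambda$ acts trivially on $\Lambda$. Hence $B''=B'$, that is, $B'\in Y_{w'}(g)$. So $Y_w(g)$ maps onto $Y_{w'}(g)$, and (a) follows.

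**1.2.** Let $T$ be a maximal torus of $B\in\mathcal B$. Suppose that $g_0\in D$ normalizes $T$ and that $(B,g_0B)\in\mathcal O_w$. Then $g_0$ acts on the cocharacters of $T$ as $w\epsilon$. If $x\in W_J$ with $\epsilon(J)=J\ne I$, then $x\epsilon$ fixes the sum of the fundamental coweights indexed by $I-J$. Hence:

(a) *If $g_0$ fixes no nonzero cocharacter of $T$, the $\epsilon$-conjugacy class of $w$ is elliptic.*

**1.3.** Both $Y_w(g)$ and $Z(g)$ depend only on the automorphism of $G^0$ induced by $g$. This automorphism lifts to the simply connected cover, and the fixed point group of the lift maps to $Z(g)$ with finite kernel. So we may assume that $G^0$ is simply connected.

If $p=2$, the homomorphisms $Spin_{2n}\to SO_{2n}$ and $Spin_{2n+1}\to Sp_{2n}$ are bijective and respect Borel subgroups and relative positions. In this case we replace the spin group by its image.

Suppose that $g\in SL_n(\mathbf k)$ is distinguished. Then $g$ has a single Jordan block. For the Coxeter element $w=(1\,2\cdots n)$, the set $Y_w(g)$ consists of the flags $\langle v\rangle\subset\langle v,gv\rangle\subset\cdots$ with $v$ a cyclic vector. The units of $\mathbf k[g]$ permute these flags transitively, and each unit is a scalar multiple of an element of $Z(g)$. So the theorem holds for $g$.

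Since $g^2\in G^0$, all remaining automorphisms of classical groups which we must consider are induced by the isometries in 2.1. (In type $D_4$ the three graph involutions are conjugate.)

## 2. Isometries and bilinear forms

**2.1.** Let $V$ be a finite dimensional $\mathbf k$-vector space with a nondegenerate bilinear form satisfying $(x,y)=\eta(y,x)$, and let $g$ be an isometry of $V$. We consider three cases.

- (C) The form is alternating and $\eta=-1$. We set $Q=0$.
- (O) The form is the polarization of a quadratic form $Q$, which isometries are required to preserve, and $\eta=1$.
- (A) As in (O), but $V=V^+\oplus V^-$ with $Q$ zero on $V^+$ and on $V^-$, and $g$ interchanges $V^+,V^-$.

In case (A), all subspaces, bases and isomorphisms are understood to respect the grading. Let $\Gamma$ be the group of isometries of $V$; in case (A) we keep only the graded ones, so that $\Gamma=GL(V^+)$. Let $\Gamma_g$ be the centralizer of $g$ in $\Gamma$. In case (A), giving $g$ amounts to giving the nondegenerate bilinear form $(x,gy)$ on $V^+$. Every automorphism of $SL(V^+)$ which is not inner is induced by such a $g$.

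A subspace is *isotropic* if $(,)$ and $Q$ vanish on it. We regard $V$ as a $\mathbf k[z]$-module with $z$ acting as $g$; in case (A) it is a graded module, $z$ being odd. We call $(V,g)$ a *block* if this module is $\mathbf k[z]/(f)$ with $f$ in the following list.

| | $p\ne2$ | $p=2$ |
|---|---|---|
| (C) | $(z\pm1)^a$, $a$ even | $(z-1)^a$, $a$ even |
| (O) | $(z\pm1)^a$, $a$ odd | $(z-1)^a$, $a$ even |
| (A) | $(z^2-1)^a$, $a$ odd; $(z^2+1)^a$, $a$ even | $(z^2-1)^a$, $a$ odd |

We use the following classification. For (C), (O) see [SS, IV.2] if $p\ne2$ and [LS, Chapter 6] if $p=2$; for (A) see [HS, Theorem 2.1].

(a) *Any $(V,g)$ is an orthogonal direct sum of blocks and of pieces $X\oplus X'$ with $X,X'$ isotropic and $g$-stable. Two blocks with the same polynomial are isomorphic.*

We call $(V,g)$ *admissible* if it is an orthogonal sum of blocks and, when $p\ne2$, no polynomial is repeated. The list $\lambda$ of these polynomials is then an *admissible type*. Any $(V,g)$ with the same underlying module is said to have type $\lambda$.

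A piece $X\oplus X'$ gives a nontrivial torus in $\Gamma_g$, acting by $t$ on $X$ and by $t^{-1}$ on $X'$. If $p\ne2$, the sum of two copies of a block is such a piece: take the subspaces $\{(x,\pm\sqrt{-1}\,x)\}$. Hence:

(b) *If $\Gamma_g^0$ is unipotent, then $(V,g)$ is admissible.*

**2.2.** Let $\nu=\lfloor\dim V/2\rfloor$. A *flag* is a chain $F=(F_1\subset\dots\subset F_\nu)$ of isotropic subspaces with $\dim F_i=i$. A *hyperbolic basis* consists of isotropic vectors $e_{\pm1},\dots,e_{\pm\nu}$, together with a vector $e_0$ if $\dim V$ is odd, such that $(e_i,e_j)\ne0$ exactly when $i+j=0$. For any two flags $F,F'$ there is a unique signed permutation $u$, their *position*, such that in some hyperbolic basis
$$F_i=\langle e_1,\dots,e_i\rangle,\qquad F'_i=\langle e_{u(1)},\dots,e_{u(i)}\rangle.$$

Let $n_*=(n_1,\dots,n_\sigma)$ be a sequence of positive integers with sum $\nu$, all odd in case (A). Cut $[1,\nu]$ into consecutive intervals of these lengths. Let $u(n_*)$ be the signed permutation which acts on each interval $[i,j]$ by $i\mapsto i+1\mapsto\dots\mapsto j\mapsto-i$.

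Let $\mathcal Y(g,n_*)$ be the set of flags $F$ such that $F,gF$ have position $u(n_*)$. In case (A) we also require that $F_i/F_{i-1}$ have degree $+$ whenever $i$ begins an interval. The degrees then alternate along each interval.

**Proposition 2.3.** *For every admissible type $\lambda$ there is a sequence $n_*$ with the following properties.*

(a) *If $(V,g)$ is admissible of type $\lambda$, then $\mathcal Y(g,n_*)\ne\emptyset$.*

(b) *If $(V,g)$, $(V',g')$ have type $\lambda$ and $F\in\mathcal Y(g,n_*)$, $F'\in\mathcal Y(g',n_*)$, then some isometry $V\to V'$ carries $(g,F)$ to $(g',F')$.*

The proof is given in 2.4–2.7.

**2.4.** Let $n\ge1$. For $v\in V$ put $v_i=g^iv$. We call $v$ an *$n$-vector* if
$$Q(v)=0,\qquad (v,v_i)=0\ \text{ for } |i|<n,\qquad (v,v_n)=1,$$
and, in case (A), $v\in V^+$. The Gram matrix of $v_0,\dots,v_{2n-1}$ then has two zero diagonal blocks of size $n$ and two invertible triangular blocks. So these vectors are linearly independent.

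Put $E=\langle v_0,\dots,v_{n-1}\rangle$. This is an isotropic subspace. Moreover $E+gE$ is the orthogonal sum of the hyperbolic plane $\langle v_0,v_n\rangle$ and of $E\cap gE=\langle v_1,\dots,v_{n-1}\rangle$. Put
$$\bar V=(E+gE)^\perp/(E\cap gE).$$
The natural maps from $\bar V$ to $E^\perp/E$ and to $(gE)^\perp/gE$ are bijective isometries. Hence $g:E^\perp/E\to(gE)^\perp/gE$ defines an isometry $\bar g$ of $\bar V$. The pair $(\bar V,\bar g)$ belongs to the same case of 2.1 as $(V,g)$. A flag $F$ with $F_n=E$ defines a flag $\bar F$ in $\bar V=E^\perp/E$. We show:

(a) *A flag $F$ lies in $\mathcal Y(g,(n,n_2,\dots,n_\sigma))$ if and only if there is an $n$-vector $v$ with $F_i=\langle v_0,\dots,v_{i-1}\rangle$ for $i\le n$ and $\bar F\in\mathcal Y(\bar g,(n_2,\dots,n_\sigma))$.*

Suppose that $F$ lies in this set, and choose a hyperbolic basis as in 2.2. For $i<n$ we have $gF_i=\langle e_2,\dots,e_{i+1}\rangle$, hence $F_{i+1}=F_1+gF_i$. Also $gF_n$ contains $e_{-1}$. So a multiple $v$ of $e_1$ is an $n$-vector, and $F_1,\dots,F_n$ are as stated. The basis vectors other than $e_{\pm1},\dots,e_{\pm n}$ give a basis of $\bar V$, which shows that $\bar F,\bar g\bar F$ have the required position.

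Conversely, take a hyperbolic basis of $\bar V$ adapted to $\bar F,\bar g\bar F$ and lift it to $(E+gE)^\perp$. Adjoin $e_i=v_{i-1}$ $(1\le i\le n)$ and $e_{-1}=v_n$, and complete to a hyperbolic basis of $V$. This basis shows that $F,gF$ have the required position. This proves (a).

**2.5.** Let $\lambda$ be an admissible type with $\dim V\ge2$, and let $f=\sum f_jz^j$ be the minimal polynomial of $g$. It is the product of the largest polynomials of each kind in $\lambda$. We set

- $e=1$ if $p\ne2$, we are in case (O), and $f$ is a power of $z-1$ or of $z+1$;
- $e=2$ if $p\ne2$, we are in case (A), and $f$ is a power of $z^2+1$;
- $e=0$ otherwise.

From the list in 2.1 we see that $\deg f=2n+e$ with $n\ge1$, that $n$ is odd in case (A), and that $f(0)=-\eta$ if $e=0$.

There is a unique sequence $(\mu_i)_{i\in\mathbf Z}$ in $\mathbf k$ such that

(a) $\sum_jf_j\mu_{i+j}=0$ for all $i$; $\ \mu_i=0$ for $|i|<n$; $\ \mu_n=1$, $\mu_{-n}=\eta$; and, in case (A), $\mu_i=0$ for even $i$.

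Indeed, these conditions prescribe the $2n+e$ values $\mu_{-n},\dots,\mu_{n+e-1}$, which determine a solution of the recurrence. If $e=0$, this solution has $\mu_n=-f(0)\eta=1$. In case (A) the recurrence does not mix parities, so the even terms vanish. Since $f$ is self-reciprocal up to sign, uniqueness gives $\mu_{-i}=\eta\mu_i$.

Give $M=\mathbf k[z]/(f)$ the $z$-invariant form $(z^i,z^j)=\mu_{j-i}$. If $e=0$, it is nondegenerate by the Gram matrix remark in 2.4. If $e>0$, a nonzero radical would contain the smallest nonzero submodule of $M$. This submodule is generated by $f'=(z\pm1)^{2n}$ or $f'=(z^2+1)^n$. But $(z^n,f')=\mu_{-n}+\mu_n=2\ne0$. So the form is always nondegenerate.

In case (C) the form is alternating, as $\mu_0=0$. In case (A) put $Q(x^++x^-)=(x^+,x^-)$. In case (O) put $Q(x)=(x,x)/2$. If $p=2$, this last formula is understood as follows: carry out the construction over $\mathbf Z$ with $(z-1)^{2n-1}(z+1)$ in place of $f$, obtaining an even lattice, and reduce modulo $2$.

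Thus $(M,z)$ is as in 2.1, and $1\in M$ is an $n$-vector. The module $M$ is the orthogonal sum of its primary components, which are blocks. We show:

(b) *If $(V,g)$ has type $\lambda$ and $v\in V$ is an $n$-vector, then $z^i\mapsto g^iv$ is an isometric embedding $M\to V$.*

The sequence $(v,g^iv)$ satisfies (a), so it equals $(\mu_i)$. Moreover $Q$ vanishes on all $z^i$ and all $g^iv$. Hence the map preserves the forms. It is injective because $M$ is nondegenerate.

**2.6.** Apply 2.4 to the $n$-vector $1\in M$. We get a space $\bar M$ of dimension $e$ with an isometry $\bar z$. We show:

(a) *If $e>0$, then $(\bar M,\bar z)$ is a block whose polynomial is prime to $f$, and its only automorphisms are $\pm1$.*

If $e=2$, then $\bar z$ interchanges the two isotropic lines of a hyperbolic plane, so $\bar z^2=1$. Thus $\bar M$ is the block with polynomial $z^2-1$. The graded isometry $\mathrm{diag}(t,t^{-1})$ commutes with $\bar z$ only if $t^2=1$.

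If $e=1$, write $f=(z-c)^{2n+1}$ with $c=\pm1$, so that $\det z=c$. Take the hyperbolic basis from 2.4, normalized by $(e_i,e_{-i})=1$ for $i>0$. Let $g_0$ be the isometry which fixes $e_0$ and permutes the other basis vectors in the cycle $e_1\mapsto\dots\mapsto e_n\mapsto e_{-1}\mapsto\dots\mapsto e_{-n}\mapsto e_1$. Then $\det g_0=-1$. The isometry $g_0^{-1}z$ stabilizes $E$ and induces $\bar z$ on the line $E^\perp/E$. Hence $\bar z=\det(g_0^{-1}z)=-c$. This proves (a).

**2.7.** We prove Proposition 2.3 by induction on $\dim V$. If $\dim V\le1$, take $n_*$ empty. Otherwise let $\bar\lambda$ be obtained from $\lambda$ by removing the blocks of $M$ and, if $e>0$, inserting the block $\bar M$. By 2.6(a), $\bar\lambda$ is admissible. Let $n_*$ be $n$ followed by the sequence attached to $\bar\lambda$.

If $(V,g)$ is admissible, then by 2.1(a) we can write $V=M\perp V_1$, where $V_1$ is a sum of blocks. For the $n$-vector $1\in M$ we have $\bar V=\bar M\perp V_1$, which is admissible of type $\bar\lambda$. Now 2.3(a) follows from the induction hypothesis and 2.4(a).

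In the situation of 2.3(b), let $v,v'$ be the $n$-vectors given by 2.4(a). By 2.5(b) they give decompositions $V=M\perp V_1$ and $V'=M\perp V'_1$. By the Krull–Schmidt theorem, $\bar V=\bar M\perp V_1$ and $\bar V'=\bar M\perp V'_1$ have type $\bar\lambda$. By induction there is an isometry $\psi$ carrying $(\bar g,\bar F)$ to $(\bar g',\bar F')$.

Since $f$ annihilates $V_1$ and $V_1'$, 2.6(a) shows that $\psi$ maps $V_1$ onto $V_1'$ and acts on $\bar M$ by a sign. The isometry $V\to V'$ which acts by this sign on $M$ and by $\psi$ on $V_1$ takes $v$ to $\pm v'$ and induces $\psi$. So it carries $(g,F)$ to $(g',F')$. The proposition is proved.

The same decomposition shows:

(a) *If $e=0$, the isometry $\iota$ equal to $-1$ on $M$ and to $1$ on $V_1$ lies in $\Gamma_g$ and fixes $F$.*

**2.8.** We now prove Theorem 0.3 for classical groups. Suppose that $g$ induces a distinguished automorphism of the simply connected group. Then $\Gamma_g^0$ is unipotent. By 2.1(b) and Proposition 2.3, the set $\mathcal Y=\mathcal Y(g,n_*)$ is a single $\Gamma_g$-orbit.

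Fix $F\in\mathcal Y$, and identify the $\Gamma^0$-orbit of $F$ with $\mathcal B$ by taking stabilizers. An element of $\Gamma$ which carries $F$ into this orbit lies in $\pm\Gamma^0$. It follows that $\mathcal Y\cap\mathcal B=Y_w(g)$ for some $w\in W$, and that $\Gamma_g\cap\Gamma^0$ acts transitively on $Y_w(g)$.

Take a hyperbolic basis adapted to $F,gF$, and an isometry $g_0$ permuting its lines according to $u(n_*)$. Then $g_0F=gF$, so up to a central factor $g_0$ lies in the same component as $g$. All cycles of $u(n_*)$ are negative, so $g_0$ fixes no nonzero cocharacter of the diagonal torus. By 1.2(a), the class of $w$ is elliptic.

In view of 1.1(a), it remains to see that the centralizer $Z(g)$ in the simply connected group is still transitive on $Y_w(g)$. There is nothing to prove in case (C), or in case (O) with $p=2$.

In case (A), the elements of $\Gamma_g$ preserve a nondegenerate form on $V^+$, so they have determinant $\pm1$ there. If $e=2$, they also preserve the nondegenerate alternating form $(x,(g-g^{-1})y)$ on $V^+$, so they lie in $SL(V^+)$. If $e=0$, then $\iota$ fixes $F$ and has determinant $(-1)^n=-1$ on $V^+$. In both cases $\Gamma_g\cap SL(V^+)$ is transitive.

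In case (O) with $p\ne2$, the automorphism of $Spin(V)$ is conjugation by $\omega\tilde u$ in the Clifford algebra. Here $\tilde u$ is the unipotent lift of the unipotent part of $g$, and $\omega$ is the product of an orthonormal basis of the generalized $(-1)$-eigenspace of $g$. Conjugation by a lift of $x\in\Gamma_g\cap\Gamma^0$ fixes $\tilde u$ and multiplies $\omega$ by the determinant of $x$ on that eigenspace. Thus the image of $Z(g)$ consists of the $x\in\Gamma_g$ with determinant $1$ on both generalized eigenspaces.

If $g$ has only one eigenvalue, this image is $\Gamma_g\cap\Gamma^0$. Otherwise $e=0$, and the two blocks of $M$ have odd dimension. Then $\iota$ has determinant $-1$ on both generalized eigenspaces, so it represents the other coset of the image in $\Gamma_g\cap\Gamma^0$. Since $\iota$ fixes $F$, the group $Z(g)$ is transitive. This completes the proof for classical groups.

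## 3. Exceptional groups

**3.1.** In this section $G=G^0$ is of exceptional type and rank $r$, $p$ is zero or good, and $g\in\mathbf c$ is distinguished. We show:

(a) *There are a parabolic subgroup $P=LU_P$ of $G$ and a central element $s$ of $L$ such that $g\in sU_P$ and $\dim Z(g)=\dim L$. The root system of $L$ has one of the types listed for $G$ in 3.8. In type $E_7$ it is conjugate to a subsystem of $E_6$.*

Let $g=su$ be the Jordan decomposition and put $H=Z(s)^0$. Then $H$ is semisimple and $u$ is distinguished in $H$. By the Bala–Carter theorem ([BC], [Po]), $u$ lies in the dense orbit on the unipotent radical of a distinguished parabolic subgroup $P_H$ of $H$. For a Levi subgroup $L$ of $P_H$ we have $\dim Z(g)=\dim L$. The possible $P_H$ are tabulated in [Ca, 5.9]. When $H=G$, they give exactly the types in 3.8, and the assertion about $E_7$ is visible from the diagrams.

If $H\ne G$, its diagram is obtained by removing a node from the affine diagram of $G$. Factors of type $A$ contribute no roots to $L$, and there is at most one other factor. In type $E_8$ it may be $E_7$ or $E_6$, for which $L$ is listed in 3.8. The remaining possibilities are as follows.

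| $G$ | factor | types of $L$ |
|---|---|---|
| $E_8$ | $D_8$ | $\emptyset,\ A_1,\ 2A_1,\ 3A_1,\ A_2+3A_1$ |
| $E_8$ | $D_5$ | $\emptyset,\ A_1$ |
| $E_7$ | $D_6$ | $\emptyset,\ A_1,\ 2A_1$ |
| $F_4$ | $B_4$ | $\emptyset,\ 2A_1$ |
| $F_4$ | $C_3$ | $\emptyset,\ A_1$ |

In every case the type of $L$ occurs in the list for $G$. Moreover $L$ is a Levi subgroup of $G$. This is clear unless the factor is $D_8$ or $B_4$, since the other factors come from Levi subgroups of $G$. For $D_8$ and $B_4$, the affine node is the first node of the factor. It has label $2$ in each distinguished diagram, so it is not a root of $L$.

Finally, choose a cocharacter which defines $P_H$ in $H$ and has centralizer $L$ in $G$. The parabolic subgroup $P$ which it defines in $G$ satisfies (a).

The $P$-orbit of $g$ has dimension at least $\dim P-\dim L=\dim U_P$. Hence:

(b) *The $P$-orbit of $g$ is open and dense in $sU_P$.*

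Let $J\subset I$ be the type of $P$, and let $N_J$, $N$ be the numbers of positive roots of $L$, $G$. Note that $W_J$ is a product of symmetric groups.

**3.2.** The row of $L$ in 3.8 gives the characteristic polynomial of an elliptic class $C$ on the reflection representation $R$. The minimal length in $C$ is
$$\ell=\dim L=r+2N_J;$$
see [GP, Appendix B]. Let $d$ be the order of the elements of $C$, and let $m$ be the largest order of one of their eigenvalues.

We write $\underline x$ for the lift of $x\in W$ to the braid monoid. Let $\theta_1<\dots<\theta_k$ be the arguments in $(0,\pi]$ of the eigenvalues, so that $\theta_1=2\pi/m$, and put $\theta_0=0$. By [HN, §5] (see also [GM]), there is $w\in C_{min}$ such that

(a) $\displaystyle \underline w^{\,d}=\prod_{i=0}^{k-1}\underline{w_i}^{\,d(\theta_{i+1}-\theta_i)/\pi}.$

Here the pointwise stabilizer of the eigenspaces of $w$ for $\theta_1,\dots,\theta_i$ is a standard parabolic subgroup, and $w_i$ is its longest element. In particular $w_0$ is the longest element of $W$, and

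(b) $\underline w^{\,d}=\underline{w_0}^{\,2d/m}\beta$ for a positive braid $\beta$.

We fix this $w$.

**3.3.** Let $\mathfrak B_w=\{(h,B)\in G\times\mathcal B;\ (B,hB)\in\mathcal O_w\}$, a smooth variety of dimension $\dim G+\ell$. We show:

(a) *For $(h,B)\in\mathfrak B_w$, the group $Z(h)\cap B$ is contained in a torus.*

(b) *The projection $\mathfrak B_w\to G$ is smooth, of relative dimension $\ell$.*

To a gallery of Borel subgroups attach the intersection of its terms and the sum of their Lie algebras. For a minimal gallery, these are the intersection and the sum for its two ends. Hence they are unchanged when a braid relation is applied to a gallery.

Join consecutive terms of $B,hB,\dots,h^dB$ by minimal galleries. By 3.2(b), braid relations transform the result into a gallery containing two opposite Borel subgroups. Therefore $\bigcap_ih^iB$ lies in a torus, which gives (a). Also $\sum_i\mathrm{Ad}(h)^i\mathfrak b=\mathfrak g$, where $\mathfrak b,\mathfrak g$ are the Lie algebras of $B,G$. It follows that
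$$\mathfrak b+(1-\mathrm{Ad}\,h)\mathfrak g=\mathfrak g.$$
The variety $\mathfrak B_w$ contains $(bh,B)$ for $b\in B$ and $(xhx^{-1},xB)$ for $x\in G$. So the differential of the projection is surjective, which gives (b).

**3.4.** Let $X=\{(h,B)\in\mathfrak B_w;\ h\in sU_P\}$. By 3.3(b), the map $X\to sU_P$ is open, and every component of $X$ has dimension $\dim U_P+\ell=\dim P$. We show:

(a) *If $X$ is nonempty and irreducible, then $C\clubsuit\mathbf c$.*

By 3.1(b), the inverse image $X'$ of the $P$-orbit of $g$ is a nonempty open subset of $X$. Since $g$ is distinguished, 3.3(a) shows that $P$ acts on $X'$ with finite stabilizers. So each $P$-orbit in $X'$ is dense, and there is only one. Every point of $\mathfrak B_w^{\mathbf c}$ is $G$-conjugate to a point of $X'$. This proves (a).

**3.5.** Let $\mathcal H$ be the Hecke algebra of $W$ over an algebraic closure of $\mathbf Q(q)$, with basis $T_x$ and relations $(T_t-q)(T_t+1)=0$ for $t\in I$. Write $[h:T_y]$ for the coefficient of $T_y$ in $h$. Let ${}^JW$ be the set of minimal length representatives for $W_J\backslash W$, and put
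$$\Psi(q)=\sum_{y\in{}^JW}[T_yT_{w^{-1}}:T_y].$$
We show:

(a) *If $\Psi$ is monic of degree $\ell-N_J$, then $X$ is nonempty and irreducible.*

Choose a maximal torus $T\subset L$ and a Borel subgroup $B_0$ with $T\subset B_0\subset P$. For $y\in{}^JW$, let $B_y\supset T$ be given by $(B_0,B_y)\in\mathcal O_y$. The $B_y$ represent the $P$-orbits on $\mathcal B$, and $B_y\cap L=B_0\cap L$. Hence the $U_P$-orbit of $B_y$ is the whole cell $\{B;\ (B_0,B)\in\mathcal O_y\}$.

As $s\in T$, the map $h\mapsto hB_y$ makes the fibre of $X$ over $B_y$ into a bundle with fibre $U_P\cap B_y$ over
$$Z_y=\{B;\ (B_0,B)\in\mathcal O_y,\ (B_y,B)\in\mathcal O_w\}.$$
The stabilizer of $B_y$ in $P$ is the connected group $(B_0\cap L)(U_P\cap B_y)$. So the components of the part of $X$ over the $P$-orbit of $B_y$ correspond to those of $Z_y$. Their dimensions are larger by
$$\dim P-\dim(B_0\cap L)=\dim P-(\ell-N_J).$$

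Fix a reduced expression of $w$. Partition $Z_y$ according to the positions, relative to $B_0$, of the terms of the corresponding gallery from $B_y$ to $B$. Each nonempty piece is an iterated fibration with fibres $\mathbf k$ or $\mathbf k^*$. Attach to it the product of the corresponding factors $q$ and $q-1$. These products add up to $[T_yT_{w^{-1}}:T_y]$; see [Cu].

Thus $\Psi$ is a sum of monic polynomials, one for each piece, of degree the dimension of the piece. Under the hypothesis of (a), exactly one piece has dimension $\ell-N_J$ and none has larger dimension. Since $X$ has pure dimension $\dim P$, this proves (a).

For $E\in\mathrm{Irr}\,W$ let $E_q$ be the corresponding $\mathcal H$-module. For $E'\in\mathrm{Irr}\,W_J$, let $[E:E']$ be its multiplicity in $E$ and let $D_{E'}(q)$ be its generic degree. Let $\Pi_J(q)$ be the Poincaré polynomial of $W_J$. It is monic of degree $N_J$, and $D_{E'}$ is monic because $W_J$ is a product of symmetric groups. We show:

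(b) $\displaystyle \Pi_J\Psi=\sum_{E,E'}[E:E']\,D_{E'}\,\mathrm{tr}(T_w,E_q).$

Let $\mathcal H_J\subset\mathcal H$ be the Hecke algebra of $W_J$. Write $T_yT_{w^{-1}}=\sum_{y'\in{}^JW}h_{y,y'}T_{y'}$ with $h_{y,y'}\in\mathcal H_J$. Then $\Psi=\sum_y[h_{y,y}:T_1]$. By the definition of generic degrees,
$$\Pi_J\,[h:T_1]=\sum_{E'}D_{E'}\,\mathrm{tr}(h,E'_q)\qquad(h\in\mathcal H_J).$$
Now $\sum_y\mathrm{tr}(h_{y,y},E'_q)$ is the trace of $T_{w^{-1}}$ on the module induced from $E'_q$, which is $\bigoplus_E[E:E']E_q$. Since $T_w$ and $T_{w^{-1}}$ have the same traces, (b) follows.

The unit representation contributes $q^\ell$ to (b). By (a) and 3.4(a), it remains to show that the other terms add up to something of degree less than $\ell$.

**3.6.** Let $a_E$ and $A_E$ be the order at $q=0$ and the degree of the generic degree of $E$; we use the same notation for $W_J$. Thus $a_E\ge1$ if $E\ne1$. We need two standard facts.

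(i) $T_{w_0}^2$ acts on $E_q$ as the scalar $q^{2N-a_E-A_E}$; see [BM].

(ii) If $[E:E']\ne0$, then $a_{E'}\le a_E$; see [GP, 6.5].

Extend the degree in $q$ to the algebraic closure of $\mathbf Q(q)$. A product of $j$ generators $T_t$ acts on $\mathcal H$ by a matrix with entries of degree at most $j$, so its eigenvalues have degree at most $j$. Apply this to the braid $\beta$ of 3.2(b), which has length $d\ell-2Nd/m$. Using (i), we get

(a) $\deg\mathrm{tr}(T_w,E_q)\le\ell-(a_E+A_E)/m.$

Hence the term of 3.5(b) indexed by $(E,E')$ has degree less than $\ell$ as soon as

(b) $mA_{E'}<a_E+A_E.$

Put $j(E)=a_E$, with one exception: for $E=\phi_{21,3}$ in type $E_7$, put $j(E)=2$. This representation has $a_E=3$ and $A_E=27$, but its restriction to $W(E_6)$ is $\phi_{1,0}+\phi_{20,2}$. So by (ii) and 3.1(a), we have $a_{E'}\le j(E)$ whenever $[E:E']\ne0$.

For $j\ge1$ let
$$\alpha(j)=\max\{A_{E'};\ E'\in\mathrm{Irr}\,W_J,\ a_{E'}\le j\},\qquad b(j)=\min\{a_E+A_E;\ E\in\mathrm{Irr}\,W,\ j(E)\ge j\}.$$
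Then (b) holds for all terms with $E\ne1$, provided that $m\alpha(j)<b(j)$ for all $j\ge1$.

The numbers $b(j)$ are read off from the tables of generic degrees in [Ca, Chapter 13]. To find $\alpha(j)$, note that $a$ and $A$ are additive over the factors of $W_J$. The pairs $(a,A)\ne(0,0)$ for the factors which occur are:

- $A_1$: $(1,1)$;
- $A_2$: $(1,2),(3,3)$;
- $A_3$: $(1,3),(2,4),(3,5),(6,6)$;
- $A_4$: $(1,4),(2,6),(3,7),(4,8),(6,9),(10,10)$.

Both sequences are displayed in 3.8. The inequality $m\alpha(j)<b(j)$ holds in every case except for $L$ of type $2A_2+A_1$ in $E_8$, where there is equality for $j=2,3$.

**3.7.** We treat this last case. Here $\ell=22$, $d=m=12$, and $w$ has characteristic polynomial $\Phi_6^2\Phi_{12}$. Let $\rho$ be the reflection representation of $S_3$. The pairs $(E,E')$ with $E\ne1$, $[E:E']\ne0$ for which 3.6(b) fails are among the following:

- $E=\phi_{35,2}$ and $E'=E'_1:=\rho\boxtimes\rho\boxtimes1$;
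- $E\in\{\phi_{112,3},\phi_{84,4},\phi_{28,8}\}$ and $E'=E'_2:=\rho\boxtimes\rho\boxtimes\mathrm{sgn}$.

For these pairs the two sides of 3.6(b) are equal. We must show that their contributions to the coefficient of $q^{22}$ cancel.

Let $R'=\ker\Phi_{12}(w)\subset R$, and let $W_K$ be its pointwise stabilizer, with longest element $w_K$. By 3.2(a), we have $T_w^{12}=T_{w_0}^2T_{w_K}^2$. Comparing lengths gives $l(w_K)=12$. Since $K$ has rank at most $4$, it is of type $D_4$ and $R'=R^{W_K}$.

The element $T_w$ commutes with $T_{w_K}^2$. By 3.6(i) for $W_K$, the latter acts as $q^{24}$ on the subspace of $E_q$ where all $T_t$ $(t\in K)$ act as $q$. Its other eigenvalues are smaller powers of $q$. So on this subspace the eigenvalues of $T_w$ are roots of unity times $q^{22-(a_E+A_E)/12}$, and the remaining eigenvalues have smaller degree. Specializing to $q=1$, we see that the coefficient of this power of $q$ in $\mathrm{tr}(T_w,E_q)$ is
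$$\tau(E)=\mathrm{tr}(w,E^{W_K}).$$
It is therefore enough to show that

(a) $\displaystyle \tau(\phi_{35,2})[\phi_{35,2}:E'_1]+\sum_{E\in\{\phi_{112,3},\,\phi_{84,4},\,\phi_{28,8}\}}\tau(E)[E:E'_2]=0.$

We have $S^2R=1+\phi_{35,2}$ and $\Lambda^2R=\phi_{28,8}$. The permutation representation on the $240$ roots has even part $1+\phi_{35,2}+\phi_{84,4}$ and odd part $R+\phi_{112,3}$.

As a $W_J$-module, $R$ is the sum of the reflection representations of the three factors and of unit representations. Hence $[\phi_{35,2}:E'_1]=1$, while $E'_2$ occurs in neither $S^2R$ nor $\Lambda^2R$.

An orbit of $W_J$ on the roots can contribute $E'_2$ only if its roots are orthogonal to none of the three factors. Embed $2A_2+A_1$ in a subsystem $4A_2$. The other $216$ roots form eight sets of $27$, two opposite sets being orthogonal to each copy of $A_2$. From this we see that the roots in question form two orbits, interchanged by $-1$. Each is the product of the natural permutation sets of $S_3,S_3,S_2$. So $E'_2$ occurs once in the even part, and $[\phi_{84,4}:E'_2]=1$.

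Now consider a $W_K$-orbit of roots, or of pairs of opposite roots, which is stable under $w$. Its projection to $R'$ is fixed by $w$ up to sign, hence is zero. So it is the orbit formed by the roots of $K$. It follows that $\tau$ takes the value $1$ on the even part and $0$ on the odd part. Since $\tau(1)=1$ and $\tau(R)=\mathrm{tr}(w,R')=0$, we get
$$\tau(\phi_{35,2})+\tau(\phi_{84,4})=0,\qquad \tau(\phi_{112,3})=0.$$
This proves (a), and completes the proof of Theorem 0.3.

**3.8.** For each type we first give $b(1),b(2),\dots$, as far as needed. Each row then gives the type of $L$, the length $\ell$, the characteristic polynomial of $C$, and the sequence $m\alpha(1),m\alpha(2),\dots$. Here $m$ is the largest index of a cyclotomic factor. The sequence $m\alpha(j)$ is constant from its last displayed term on, and $b(j)$ is nondecreasing. The two cases of equality are in bold.

*Type $E_8$.* $\ b=30,48,60,72,78,80,90,96,96,96,96,96,108$.

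| $L$ | $\ell$ | $C$ | $m\alpha(j)$ |
|---|---|---|---|
| $\emptyset$ | 8 | $\Phi_{30}$ | 0 |
| $A_1$ | 10 | $\Phi_{24}$ | 24 |
| $2A_1$ | 12 | $\Phi_{20}$ | 20, 40 |
| $3A_1$ | 14 | $\Phi_6\Phi_{18}$ | 18, 36, 54 |
| $4A_1$ | 16 | $\Phi_{15}$ | 15, 30, 45, 60 |
| $A_2+2A_1$ | 18 | $\Phi_2^2\Phi_{14}$ | 28, 42, 56, 56, 70 |
| $A_2+3A_1$ | 20 | $\Phi_{12}^2$ | 24, 36, 48, 60, 60, 72 |
| $2A_2+A_1$ | 22 | $\Phi_6^2\Phi_{12}$ | 24, **48**, **60**, 60, 72, 72, 84 |
| $2A_2+2A_1$ | 24 | $\Phi_{10}^2$ | 20, 40, 50, 60, 60, 70, 70, 80 |
| $A_3+A_2+A_1$ | 28 | $\Phi_3\Phi_9$ | 27, 45, 54, 63, 72, 72, 81, 81, 81, 90 |
| $A_4+A_3$ | 40 | $\Phi_6^4$ | 24, 42, 54, 60, 66, 72, 78, 78, 84, 84, 84, 90, 90, 90, 90, 96 |

*Type $E_7$.* $\ b=18,28,36,42,46,48,50$.

| $L$ | $\ell$ | $C$ | $m\alpha(j)$ |
|---|---|---|---|
| $\emptyset$ | 7 | $\Phi_2\Phi_{18}$ | 0 |
| $A_1$ | 9 | $\Phi_2\Phi_{14}$ | 14 |
| $2A_1$ | 11 | $\Phi_2\Phi_6\Phi_{12}$ | 12, 24 |
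| $3A_1$ | 13 | $\Phi_2\Phi_6\Phi_{10}$ | 10, 20, 30 |
| $A_2+2A_1$ | 17 | $\Phi_2\Phi_4\Phi_8$ | 16, 24, 32, 32, 40 |
| $2A_2+A_1$ | 21 | $\Phi_2\Phi_6^3$ | 12, 24, 30, 30, 36, 36, 42 |

*Type $E_6$.* $\ b=12,18,24$.

| $L$ | $\ell$ | $C$ | $m\alpha(j)$ |
|---|---|---|---|
| $\emptyset$ | 6 | $\Phi_3\Phi_{12}$ | 0 |
| $A_1$ | 8 | $\Phi_9$ | 9 |
| $3A_1$ | 12 | $\Phi_3\Phi_6^2$ | 6, 12, 18 |

*Type $F_4$.* $\ b=12,16,18,24$.

| $L$ | $\ell$ | $C$ | $m\alpha(j)$ |
|---|---|---|---|
| $\emptyset$ | 4 | $\Phi_{12}$ | 0 |
| $A_1$ | 6 | $\Phi_8$ | 8 |
| $2A_1$ | 8 | $\Phi_6^2$ | 6, 12 |
| $A_2+A_1$ | 12 | $\Phi_4^2$ | 8, 12, 12, 16 |

*Type $G_2$.* $\ b=6$.

| $L$ | $\ell$ | $C$ | $m\alpha(j)$ |
|---|---|---|---|
| $\emptyset$ | 2 | $\Phi_6$ | 0 |
| $A_1$ | 4 | $\Phi_3$ | 3 |
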